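# Sharp scales for the equidistribution of lattice orbits on the Furstenberg boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorodnik and Maucourant proved that every orbit of a lattice Γ on the Furstenberg boundary equidistributes along Riemannian balls $\Gamma_T$. We determine how small the targets may be. In every rank, and for every orbit, each box of measure $|\Gamma_T|^{-\theta}$ asymptotically receives at least its expected share of points when $\theta<1$ (Γ cocompact) or $\theta<1/2$ (Γ not cocompact). The asymptotic formula holds in most boxes for all $\theta<1$. These exponents are optimal for every lattice. For the asymptotic formula in all boxes, we give a necessary and sufficient condition in rank one. For cocompact lattices of any rank we give an explicit exponent, which is optimal for products of rank one lattices.

## 1. Introduction

Let $G$ be a connected semisimple Lie group with finite centre, no compact factors and real rank $r$. Let Γ be any lattice in $G$. Equip $X=G/K$ with an invariant Riemannian metric $d$, put $o=eK$, fix $o'\in X$, and set
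$$\Gamma_T=\{\gamma\in\Gamma: d(o,\gamma o')<T\}.$$
Let $P=MAN$ be a minimal parabolic subgroup, and let $m$ be the $K$-invariant probability measure on $\mathcal F=G/P$. The main theorem of [GM] says that, for $f\in C(\mathcal F)$,
$$\frac1{|\Gamma_T|}\sum_{\gamma\in\Gamma_T}f(\gamma y)\longrightarrow\int f\,dm\qquad\text{uniformly in }y\in\mathcal F. \tag{1.1}$$

### Previous results

Gorodnik and Oh [GO] proved joint equidistribution of $\gamma y$ and a sector variable for fixed target sets, and observed that mixing can supply a rate. Lim and Oh [LO] treated geometrically finite groups in real hyperbolic space. Gorodnik and Nevo obtained power savings for lattice points in well-rounded sets, including sectors [GN1], and rates for almost every orbit on homogeneous varieties [GN2]. See also [RT] for angles in the hyperbolic plane. Such error terms allow targets to shrink only at a speed governed by the spectral gap.

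Finer results are known for related point sets. Marklof and Vinogradov [MV] found the statistics of the directions of $\gamma o'$ in randomly placed microscopic discs in real hyperbolic space. Huang and de Saxcé [HS] studied rational points near generic points of flag varieties. They reach the optimal range when the unipotent radical is abelian, and a small range in general. A threshold $1/2$ is known for pieces of closed horocycles [St] and for rational points on quadrics (see [HS]).

To my knowledge, the optimal scales in (1.1) have not been determined before.

### New results

Let $\rho\in\mathfrak a^*\cong\mathfrak a$ be the half-sum of the positive roots, with multiplicities. Put
$$v=\rho/\|\rho\|,\qquad \delta=2\|\rho\|,\qquad a_t=\exp(tv).$$
Extend the norm on $\mathfrak a$ to a $K$-invariant Euclidean norm on $\mathfrak g$ with orthogonal root spaces. Let $\bar N$ be opposite to $N$, and put $\Omega_s=\{\exp(Z)P:Z\in\bar{\mathfrak n},\ \|Z\|<s\}$. The **box** with centre $z=kP$, $k\in K$, and level $t\ge0$ is
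$$B(z,t)=ka_t\Omega_1 .$$
For real hyperbolic space these are round balls. In general they are the anisotropic boxes adapted to the direction $v$ in which large balls of $X$ concentrate.

The measure $m_t=m(B(z,t))$ satisfies $m_t\asymp e^{-\delta t}$, while $|\Gamma_T|\asymp T^{(r-1)/2}e^{\delta T}$. A box of level $\theta T$ therefore has measure $|\Gamma_T|^{-\theta+o(1)}$. Define
$$D_T(y,z,t)=\frac{\#\{\gamma\in\Gamma_T:\gamma y\in B(z,t)\}}{m_t\,|\Gamma_T|}.$$
Statement (1.1) says that $D_T\to1$ uniformly for each fixed $t$.

Throughout, $T$ is large. The constants $c,C>0$ may change from line to line. They and all implied constants depend only on the data above, and on $\theta$ where it appears. Put
$$\sigma=\begin{cases}1&\Gamma\text{ cocompact},\\2&\text{otherwise},\end{cases}\qquad E_T(S)=\begin{cases}e^{-cS}&r=1,\\ e^{-cS^2/T}&r\ge2.\end{cases}$$

**Theorem A.** *The following hold for every $G$ and Γ as above.*

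1. *(Every box.) Let $y\in\mathcal F$, $0\le t\le T/\sigma$ and $E=E_T(T-\sigma t)$. There is $\Gamma_T'\subset\Gamma_T$ with $|\Gamma_T\setminus\Gamma_T'|\ll E|\Gamma_T|$ such that, simultaneously for all $z$,*
$$\#\{\gamma\in\Gamma'_T:\gamma y\in B(z,t)\}=(1+O(E))\,m_t|\Gamma_T|.$$
*In particular, $D_T(y,z,t)\ge1-O(E)$ for all $y$ and $z$.*

2. *(Most boxes.) For every $y$ and $0\le t\le T$,*
$$\int_{\mathcal F}|D_T(y,z,t)-1|\,dm(z)\ll E_T(T-t).$$

3. *(Both ranges are optimal.) For fixed $\theta\ge0$,*
$$\lim_{T\to\infty}\ \inf_{y,z}D_T(y,z,\theta T)=\begin{cases}1&\theta<1/\sigma,\\0&\theta>1/\sigma.\end{cases}$$
*For $t=\theta T$ with $\theta>1$, the integral in (2) tends to $2$.*

Integrating a Lipschitz function $f$ against $D_T(y,\cdot,T/2)$ and using (2) gives (1.1) with error $O(\|f\|_{\rm Lip}e^{-cT})$, uniformly in $y$. Thus Theorem A contains the theorem of [GM].

The second theorem concerns all boxes, with no elements discarded. Put
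$$\Delta(T,t)=\sup\{|D_T(y,z,t')-1|:\ y,z\in\mathcal F,\ 0\le t'\le t\}.$$
For $w$ in the Weyl group let $\lambda_w=\|v+wv\|/2$, and let $\lambda=\max_{w\neq e}\lambda_w$. Since $v$ is regular, $\lambda<1$.

**Theorem B.** *In (1) and (2), let $t=t(T)\geq 0$ be arbitrary.*

1. *If $r=1$ and Γ is cocompact, then $\Delta(T,t)\to0$ if and only if $m_t|\Gamma_T|/\log|\Gamma_T|\to\infty$. For $T-t$ large,*
$$\Delta(T,t)\ll e^{-c(T-t)}+Te^{-\delta(T-t)}.$$

2. *If $r=1$ and Γ is not cocompact, then $\Delta(T,t)\to0$ if and only if $m_t|\Gamma_T|^{1/2}\to\infty$. For $T-2t$ large,*
$$\Delta(T,t)\ll e^{-c(T-2t)}.$$

3. *If Γ is cocompact and $r$ is arbitrary, then $\Delta(T,\theta T)\ll e^{-cT}$ for every $\theta<1/(1+\lambda)$. If Γ is a product of $r\geq2$ cocompact rank one lattices, then $\Delta(T,\theta T)\to\infty$ for every $\theta>1/(1+\lambda)$.*

None of these thresholds depends on the spectral gap. The exponent in (3) always exceeds $1/2$. For a product of two hyperbolic planes of equal curvature it is $2-\sqrt2$.

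For other higher rank lattices I do not determine the exact threshold for Δ. Theorem A(1) gives $\Delta(T,\theta T)\to0$ for some $\theta>0$. Section 7 shows that discarding elements in Theorem A(1) is already necessary for $\mathrm{SL}_3(\mathbb Z)$.

**Method and credit.** We rescale the box by a diagonal flow, as in [MV, HS], and count by mixing, following Margulis and Eskin–McMullen [EM]. Lemma 2 is a quantitative counterpart of the strong proximality of [GM]. Using nondivergence before mixing is an idea of Kleinbock and Margulis [KM3]. The exponent $1/2$ arises because a box of level $t$ has mostly left the cusps by time $2t$. Theorem B requires separate geometric bounds for the discarded elements.

## 2. Preliminaries

Dividing by the centre changes none of the ratios above, so assume that $G$ is adjoint. Normalise Haar measure so that Γ has covolume one. Write
$$|g|=d(o,go),\qquad U_\varepsilon=\exp\{Z\in\mathfrak g:\|Z\|<\varepsilon\},\qquad \xi_t(kP)=ka_to\quad(k\in K).$$
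Finite-dimensional representations carry inner products compatible with the Cartan involution. Thus $K$ is orthogonal, $A$ is symmetric, and $\|g\|\le e^{C|g|}$. "Bounded" means contained in a fixed compact subset of $G$.

### Geometry and volume

For $t\ge0$, $\operatorname{Ad}a_t$ has norm at most $e^{-ct}$ on $\bar{\mathfrak n}$, and $\operatorname{Ad}a_{-t}$ has norm at most one on $\operatorname{Lie}P$. In particular, boxes with a given centre decrease with $t$.

The distance between asymptotic rays in $X$ is nonincreasing, so
$$d(ga_to,\xi_t(gP))\le|g|\qquad(t\ge0).\tag{2.1}$$
Applying this to $g=ka_t\exp(Z)a_{-t}$ gives, for $k,k'\in K$,
$$k'P\in ka_t\Omega_2\quad\Longrightarrow\quad (ka_t)^{-1}k'a_t\text{ is bounded}.\tag{2.2}$$

By $K$-invariance and Fubini's theorem,
$$m\{z:\zeta\in B(z,t)\}=m_t,\qquad \operatorname{vol}\{g\in Y:gP\in B\}=m(B)\operatorname{vol}Y\quad\text{if }KY=Y.\tag{2.3}$$
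In particular, $\int D_T(y,z,t)\,dm(z)=1$.

In the coordinates $Z\mapsto ka_t\exp(Z)P$, $\|Z\|\le2$, the measure $m$ has density $\asymp e^{-\delta t}$. In Cartan coordinates $g=k_1e^Hk_2$, Haar measure has density proportional to $\prod_{\alpha>0}\sinh^{m_\alpha}\alpha(H)\le e^{2\rho(H)}$. The volume $V(T)=\operatorname{vol}\{|g|<T\}$ satisfies $V(T)\asymp T^{(r-1)/2}e^{\delta T}$ [Kni]. The two densities also give, for $|s|\le1$,
$$m(a_t\Omega_{1+s})=(1+O(|s|))m_t,\qquad V(T+s)=(1+O(|s|))V(T).\tag{2.4}$$

### Mixing and counting

Let $\ell(g)$ be the minimum of $|g_i|$ over the components $g_i$ of $g$ in the simple factors. We use exponential mixing: for some $j$ and all real $\Phi_1,\Phi_2\in C_c^\infty(\Gamma\backslash G)$,
$$\Big|\int\Phi_1(x)\Phi_2(xg)\,dx-\int\Phi_1\int\Phi_2\Big|\ll e^{-c\ell(g)}\|\Phi_1\|_{C^j}\|\Phi_2\|_{C^j}.\tag{2.5}$$
For irreducible Γ this follows from the strong spectral gap; see [KM2, §3] and [KS, §1]. In general, a finite index subgroup of Γ is a product of irreducible lattices. The corresponding $L^2_0$ is a finite sum of representations, each with a spectral gap for some simple factor. The decay estimates for those factors give (2.5).

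Call $g$, or $go$, **$\varepsilon$-thick** if $g^{-1}\Gamma g\cap U_\varepsilon^2=\{e\}$. A point within distance $L$ of $\Gamma o$ is $ce^{-CL}$-thick.

**Lemma 1.** *Let $\varepsilon>0$ be small, let $Y\subset G$ be a relatively compact Borel set, and put $n=\#(g_1^{-1}\Gamma g_2\cap Y)$.*

*(a) If $g_1$ is $\varepsilon$-thick, then $n\le\operatorname{vol}(U_\varepsilon Y)/\operatorname{vol}U_\varepsilon$. Consequently, if either $x$ or $x'$ is $\varepsilon$-thick,*
$$\#\{\gamma:d(x,\gamma x')\le L\}\ll\varepsilon^{-\dim G}(1+L)^{(r-1)/2}e^{\delta L}.\tag{2.6}$$

*(b) Suppose that $g_1$ and $g_2$ are $\varepsilon$-thick, that $U_\varepsilon Y^-U_\varepsilon\subset Y$ and $U_\varepsilon YU_\varepsilon\subset Y^+$, and that $\ell\ge L$ on $Y^+$. Then*
$$(1-C\varepsilon^{-C}e^{-cL})\operatorname{vol}Y^-\le n\le(1+C\varepsilon^{-C}e^{-cL})\operatorname{vol}Y^+.$$

*Proof.* For (a), the sets $U_\varepsilon g_1^{-1}\gamma g_2$ are disjoint.

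For (b), choose a smooth $\phi\ge0$ supported in $U_\varepsilon$, with integral one and $\|\phi\|_{C^j}\ll\varepsilon^{-C}$. By thickness, $\Phi_i(\Gamma g)=\sum_\gamma\phi(g_i^{-1}\gamma g)$ satisfies the same bound. Unfolding gives
$$\int\Phi_1(x)\Phi_2(xg)\,dx=\sum_\gamma\int_G\phi(u)\,\phi\big((g_1^{-1}\gamma g_2)^{-1}ug\big)\,du.$$
As a function of $g$, each term has integral one and is supported in $U_\varepsilon g_1^{-1}\gamma g_2U_\varepsilon$. Integrate over $Y^\pm$ and apply (2.5). ∎

### The defect

Define the left $K$-invariant function
$$\operatorname{def}_T(g)=d(go,\xi_T(gP)).$$

**Lemma 2.** *For $0\le R\le T$,*
$$\operatorname{vol}\{|g|<T,\ \operatorname{def}_T(g)\ge R\}\ll E_T(R)V(T).$$
*Moreover, $|\Gamma_T|=(1+O(e^{-cT}))V(T)$.*

*Proof.* Write $g=k_1e^Hk_2$. For almost every $k_2$ we have $k_2P=\bar nP$ with $\bar n\in\bar N$. Put $\bar n'=e^H\bar ne^{-H}$. Then $gP=k_1\bar n'P$. Also $|\bar n'|\le|\bar n|$, because the rays $e^{-sH}o$ and $\bar ne^{-sH}o$ are asymptotic. By (2.1),
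$$\operatorname{def}_T(g)\le|\bar n'|+d(e^Ho,\bar n'a_To)\le2|\bar n|+\|H-Tv\|.$$

The entries of $\operatorname{Ad}\bar n$ are rational functions of $k_2$. Hence $e^{c|\bar n|}\ll|f(k_2)|^{-1}$ for a nonzero polynomial $f$ on $K$. The sets $\{|f|<\varepsilon\}$ have measure $O(\varepsilon^c)$. So $|\bar n|\ge R/4$ holds only on a set of $k_2$ of measure $O(e^{-cR})$.

For $\|H\|<T$ put $u=T-\langle H,v\rangle$. Then $2\rho(H)=\delta(T-u)$ and $\|H-Tv\|^2\le2Tu$. Thus $\|H-Tv\|\ge R/2$ forces $u\ge u_0$, where $u_0=R^2/(8T)$. In rank one we may take $u_0=R/2$. These $H$ contribute
$$\ll\int_{u_0}^\infty(Tu)^{(r-1)/2}e^{\delta(T-u)}du\ll e^{-\delta u_0/2}V(T).$$
This proves the first assertion.

The second is standard. Fix a small $\eta>0$. The Cartan projection $H$ is Lipschitz under left and right translation, and $\ell\gg T$ on $\{|g|<T,\ \|H-Tv\|<\eta T\}$. Count in this set by Lemma 1(b) and (2.4), with $\varepsilon=e^{-\eta T}$. By Lemma 1(a) and the preceding estimate, the rest of the ball contributes $O(e^{-cT}V(T))$. ∎

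## 3. Counting in a box with a thick base point

Fix $y$. The stabiliser of $o'$ is transitive on $\mathcal F$, so we can choose $h\in G$ with $ho=o'$ and $hP=y$. Call $\gamma\in\Gamma_T$ **$R$-good** if
$$\operatorname{def}_T(\gamma h)=d(\gamma o',\xi_T(\gamma y))<R,$$
and **bad** otherwise. For $B\subset\mathcal F$ put
$$\mu_R(B)=V(T)^{-1}\#\{\gamma\in\Gamma_T:\gamma\text{ is }R\text{-good},\ \gamma y\in B\}.$$

**Proposition 3.** *(a) For $0\le t,R\le T$ and all $z$, we have $\mu_R(B(z,t))\ll e^{\delta R}m_t$.*

*(b) For every sufficiently large constant $Q$ there are $\eta_0,R_0>0$ with the following property. If $R_0\le R\le\eta_0(T-t)$ and $\xi_t(z)$ is $e^{-QR}$-thick, then*
$$\mu_R(B(z,t))=(1+O(E_T(R)))\,m_t.$$

*Proof.* (a) By (2.2), each counted γ satisfies $d(\xi_t(z),\gamma o')\le T-t+R+C$. Apply (2.6), using the thickness of $o'$.

(b) Let $z=kP$ and $\varepsilon=e^{-QR}$. For $|s|\le1$ put
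$$Y_s=\{g:\ gP\in\Omega_{1+s},\ |a_tg|<T+s,\ \operatorname{def}_T(a_tg)<R+s\}.$$
Then $V(T)\mu_R(B(z,t))=\#((ka_t)^{-1}\Gamma h\cap Y_0)$. By (2.3), (2.4) and Lemma 2,
$$\operatorname{vol}Y_s=\big(1+O(|s|+E_T(R))\big)m_tV(T).\tag{3.1}$$

For $g\in Y_1$, write $a_tg=k'a_Tp$ with $k'\in K$ and $p\in AN$. Then $|p|=\operatorname{def}_T(a_tg)<R+1$, and
$$g=b\,a_{T-t}\,p,\qquad b=a_{-t}k'a_t.$$
The element $b$ is bounded by (2.2). Since $v$ has a nonzero component in every simple factor,
$$\ell(g)\ge c(T-t)-R-C.\tag{3.2}$$

Next we perturb $g$. Call an element *small* if it lies in $U_{\varepsilon e^{CR}}$, with $C$ independent of $Q$. For $u_1,u_2\in U_\varepsilon$ we have $u_1gu_2=b\,u_1'a_{T-t}u_2'\,p$ with $u_1',u_2'$ small.

Decompose $u_2'$ in $\bar NP$ and move its $\bar N$-component to the left of $a_{T-t}$. Decompose the resulting left factor in $\bar NP$ and move its $P$-component to the right. Neither move increases sizes. Therefore
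$$u_1gu_2=b\,\bar n\,a_{T-t}\,q\,p$$
with $\bar n\in\bar N$ and $q\in P$ small. Decomposing the small element $a_t\bar na_{-t}$ in $K\cdot AN$ gives in the same way
$$a_tu_1gu_2=k''a_T\,q'p$$
with $k''\in K$ and $q'\in P$ small.

The three quantities defining $Y_s$ thus change from $bP$, $|a_Tp|$, $|p|$ to $b\bar nP$, $|a_Tq'p|$, $|q'p|$. As $p^{-1}q'p$ is small, each changes by $O(\varepsilon e^{CR})$. For large $Q$ and $R_0$ it follows that
$$U_\varepsilon Y_sU_\varepsilon\subset Y_{s+e^{-R}}\qquad(|s|\le1/2).$$

Apply Lemma 1(b) with $Y^\pm=Y_{\pm e^{-R}}$. By (3.2), its relative error is $O(e^{-R})$ if $\eta_0$ is small. Now use (3.1). ∎

## 4. Leaving the cusps by time $2t$

**Proposition 4.** *There is $\kappa>0$ such that, for all $k\in K$, $\tau\ge2t\ge0$ and $\varepsilon>0$,*
$$m\{\zeta\in ka_t\Omega_2:\ \xi_\tau(\zeta)\text{ is not }\varepsilon\text{-thick}\}\ll\varepsilon^\kappa m_t.$$

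*Proof.* Let $\mathcal B=\{Z\in\bar{\mathfrak n}:\|Z\|\le2\}$ and $g_Z=ka_t\exp(Z)a_{\tau-t}$. For $\zeta=ka_t\exp(Z)P$, the points $\xi_\tau(\zeta)$ and $g_Zo$ are at bounded distance by (2.1). It suffices to show that the set of $Z\in\mathcal B$ for which $g_Z$ is not $\varepsilon$-thick has Lebesgue measure $O(\varepsilon^\kappa)$.

*A linear inequality.* We claim that in any fixed finite-dimensional representation of $G$,
$$\sup_{Z\in\mathcal B}\|g_Z^{-1}\mathbf u\|\gg\|\mathbf u\|.\tag{4.1}$$
The argument adapts one from [Sh, KM3]. We may assume that the representation is irreducible. The longest Weyl element $w_0$ sends $v$ to $-v$, so the extreme eigenvalues of $v$ are $\pm\chi$ for some $\chi\ge0$.

Let π be the orthogonal projection to the $(-\chi)$-eigenspace. Its kernel is $P$-invariant. If $\pi\exp(-Z)\mathbf u=0$ for all $Z\in\mathcal B$, then $P\bar N\mathbf u\subset\ker\pi$. Density of $P\bar N$ and irreducibility then give $\mathbf u=0$. Hence $\sup_{\mathcal B}\|\pi\exp(-Z)\mathbf u\|$ is a norm, and
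$$\sup_{\mathcal B}\|g_Z^{-1}\mathbf u\|\gg e^{\chi(\tau-t)}\|a_{-t}k^{-1}\mathbf u\|\ge e^{\chi(\tau-2t)}\|\mathbf u\|.$$
This proves (4.1).

*Reduction to irreducible factors.* Write $G=\prod G_j$, with irreducible lattices $\Gamma_j<G_j$ whose product has finite index in Γ. A fixed power of every element of Γ lies in $\prod\Gamma_j$. So if $g$ is not $\varepsilon$-thick and $\varepsilon$ is small, some component of $g$ is not $C\varepsilon$-thick for $\Gamma_j$. We may treat each factor separately, and cocompact factors contribute nothing.

*Non-cocompact factors of higher rank.* By arithmeticity [Ma], after passing to finite index, $\Gamma_j$ preserves a lattice Λ in $\mathfrak g_j$. Let $G$ act on $\operatorname{End}(\mathfrak g_j)$ by conjugation. If $g^{-1}\gamma g$ is $O(\varepsilon)$-close to the identity and $\gamma\ne e$, then $g^{-1}$ sends the nonzero vector $\operatorname{Ad}\gamma-1\in\operatorname{End}(\Lambda)$ to a vector of length $O(\varepsilon)$.

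We use [KM1, Theorem 5.2] in the following form. Let $\Lambda'$ be a fixed lattice in a Euclidean space, and let $F(Z)$ be invertible linear maps depending polynomially on $Z$, with bounded degree. Suppose that $\sup_{\mathcal B}\|F(Z)\mathbf u\|\gg1$ for all nonzero $\mathbf u$ in all exterior powers of $\Lambda'$. Then the set of $Z\in\mathcal B$ for which $F(Z)\Lambda'$ has a nonzero vector shorter than $\varepsilon$ has measure $O(\varepsilon^\kappa)$.

By (4.1), this applies to $F(Z)=g_Z^{-1}$ and $\Lambda'=\operatorname{End}(\Lambda)$, and gives the required bound.

*Non-cocompact factors of rank one.* By [GR] there is a $\Gamma_j$-invariant family of disjoint open horoballs, avoiding the base point, on whose complement $\Gamma_j$ acts cocompactly. Each has the form $\{go:\|g^{-1}\mathbf u\|<1\}$. Here $\mathbf u$ spans the top exterior power of a conjugate of $\mathfrak n_j$, and $\|\mathbf u\|\ge1$. Depth in the horoball is proportional to $-\log\|g^{-1}\mathbf u\|$.

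Put $F_{\mathbf u}(Z)=\|g_Z^{-1}\mathbf u\|^2$, choosing one $\mathbf u$ per horoball. Failure of thickness forces $F_{\mathbf u}(Z)<\varepsilon':=C\varepsilon^c$ for some $\mathbf u$. These polynomials have bounded degree. By (4.1), $\sup_{\mathcal B}F_{\mathbf u}\ge c_0$ for a fixed $c_0\in(0,1)$. We may assume that $\varepsilon'<c_0$.

Around each $Z\in\mathcal B$ with $F_{\mathbf u}(Z)<\varepsilon'$, take the largest open ball on which $F_{\mathbf u}<c_0$. It lies in $3\mathcal B$, and the supremum of $F_{\mathbf u}$ on it is $c_0$. The Remez inequality and the Besicovitch covering theorem give
$$\operatorname{Leb}(\mathcal B\cap\{F_{\mathbf u}<\varepsilon'\})\ll(\varepsilon')^{c}\operatorname{Leb}(3\mathcal B\cap\{F_{\mathbf u}<c_0\}).$$
The sets on the right are disjoint, because the horoballs are. Summing over $\mathbf u$ completes the proof. ∎

## 5. Proof of Theorem A

Fix $Q$ in Proposition 3 so large that $\kappa Q\ge\delta+1$, and put $\eta=\min(\eta_0/2,1)$. Parts (1) and (2) are trivial when $T-\sigma t$, respectively $T-t$, is bounded; in (1) take $\Gamma_T'=\emptyset$. We therefore assume that these quantities are large.

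### Part (1)

Put $S=T-\sigma t$ and $R=\eta S$. We claim that for every $z=kP$,
$$\mu_R(B(z,t))=(1+O(E_T(S)))\,m_t.\tag{5.1}$$
For cocompact Γ this is Proposition 3(b).

Otherwise let $\tau=T-S/2$, so that $\tau\ge2t$ and $\tau-t\ge S/2$. Use Proposition 3(b) at level τ where $\xi_\tau(\zeta)$ is $e^{-QR}$-thick, and Proposition 3(a) elsewhere. By Proposition 4,
$$\int_{ka_t\Omega_2}\Big|\frac{\mu_R(B(\zeta,\tau))}{m_\tau}-1\Big|\,dm(\zeta)\ll\big(E_T(R)+e^{\delta R-\kappa QR}\big)m_t\ll E_T(S)m_t.\tag{5.2}$$

Suppose that $B(\zeta,\tau)$ meets $B(z,t)$, where $\zeta=k'P$. Applying (2.2) twice at a common point shows that $b=(ka_t)^{-1}k'a_t$ is bounded. Hence $(ka_t)^{-1}B(\zeta,\tau)=ba_{\tau-t}\Omega_1$ has diameter $O(e^{-cS})$. So, for some $s=O(e^{-cS})$:

- if $B(\zeta,\tau)$ meets $B(z,t)$, then $\zeta\in ka_t\Omega_{1+s}$;
- if $\zeta\in ka_t\Omega_{1-s}$, then $B(\zeta,\tau)\subset B(z,t)$.

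By (2.3),
$$\int_{ka_t\Omega_{1-s}}\frac{\mu_R(B(\zeta,\tau))}{m_\tau}\,dm(\zeta)\le\mu_R(B(z,t))\le\int_{ka_t\Omega_{1+s}}\frac{\mu_R(B(\zeta,\tau))}{m_\tau}\,dm(\zeta).$$
Together with (5.2) and (2.4), this proves (5.1).

Integrating (5.1) over $z$ gives $\mu_R(\mathcal F)=1+O(E_T(S))$. By Lemma 2, the set $\Gamma_T'$ of $R$-good elements has the required properties.

### Part (2)

Take $R=\eta(T-t)$. Cover $\mathcal F$ by finitely many boxes of level zero, and apply Proposition 4 with $(0,t)$ in place of $(t,\tau)$. The point $\xi_t(z)$ is $e^{-QR}$-thick for all $z$ outside a set of measure $O(e^{-R})$. For those $z$, Proposition 3(b) gives $D_T\ge1-O(E_T(T-t))$. Since $D_T\ge0$ has integral one,
$$\int|D_T-1|\,dm=2\int\max(1-D_T,0)\,dm\ll E_T(T-t).$$

### Part (3)

Let $t=\theta T$. The case $\theta<1/\sigma$ follows from (1) and $\int D_T\,dm=1$.

If $\theta>1$, the set of $z$ with $D_T(y,z,t)\ne0$ has measure at most $m_t|\Gamma_T|\to0$. Hence the infimum is eventually zero, and the integral in (2) tends to $2$.

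It remains to treat non-cocompact Γ and $1/2<\theta\le1$. There exist $k\in K$, $\chi>0$ and a vector $\mathbf u$ in a representation of $G$ such that $k^{-1}\mathbf u$ spans a $P$-invariant line and
$$a_sk^{-1}\mathbf u=e^{\chi s}k^{-1}\mathbf u,\qquad\inf_{\gamma\in\Gamma}\|\gamma\mathbf u\|>0.$$
To find them, choose a non-cocompact factor $\Gamma_j$. In rank one, take a horoball vector from Section 4. In higher rank, take an integral vector spanning the top exterior power of the nilradical of a proper rational parabolic subalgebra.

The span of $G\mathbf u$ is spanned by $\bar Nk^{-1}\mathbf u$. So χ is the largest eigenvalue of $v$ on this span, and $-\chi$ is the smallest.

Let $z=kP$ and $\zeta=k'P\in B(z,t)$. By (2.2), $k'a_t=ka_tb$ with $b$ bounded. Therefore
$$\|(k'a_{T+1})^{-1}\mathbf u\|=\|a_{-(T+1-t)}b^{-1}a_{-t}k^{-1}\mathbf u\|\ll e^{-\chi(2t-T)}.$$
On the other hand, $\|g^{-1}\mathbf u\|\gg e^{-Cd(go,\Gamma o')}$ for all $g$. It follows that
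$$d(\xi_{T+1}(\zeta),\Gamma o')\ge cT\qquad\text{for all }\zeta\in B(z,t).$$
Thus every $g$ with $gP\in B(z,t)$ and $d(go,\Gamma o')<1$ has $\operatorname{def}_{T+1}(g)\ge cT$.

Fix $h$ with $ho=o'$, and let $\mathcal O=\{|u|<1\}$. The sets $\gamma h\mathcal O$ have bounded overlap. By (2.3) and Lemma 2,
$$\int_{\mathcal O}\#\{\gamma\in\Gamma_T:\gamma huP\in B(z,t)\}\,du\ll m_t\operatorname{vol}\{|g|<T+1,\ \operatorname{def}_{T+1}(g)\ge cT\}\ll e^{-cT}m_tV(T).$$
So some $y=huP$ satisfies $D_T(y,z,t)\ll e^{-cT}$. ∎

## 6. Proof of Theorem B

Keep $S=T-\sigma t$ and $R=\eta S$. By (5.1), the upper bounds for Δ reduce to estimating
$$N_{\rm bad}=\#\{\gamma\in\Gamma_T:\gamma\text{ is bad},\ \gamma y\in B(z,t)\}$$
in comparison with $m_t|\Gamma_T|\gg e^{\delta(T-t)}$.

### 6.1. Upper bounds in rank one

Let $x_s=ha_so$ be the ray from $o'$ to $y$. For γ counted by $N_{\rm bad}$, put $\zeta=\gamma y$ and $L=d(o,\gamma o')$. The triangle with vertices $o,\gamma o',\zeta$ is uniformly thin. Hence there are $i,j\ge0$ with $i+j=L$ such that:

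- the point of $[o,\gamma o']$ at distance $s\le i$ from $o$ is within $C$ of $\xi_s(\zeta)$;
- the point of $[o,\gamma o']$ at distance $s\le j$ from $\gamma o'$ is within $C$ of $\gamma x_s$;
- $d(\xi_{i+s}(\zeta),\gamma x_{j+s})\le C$ for all $s\ge0$.

Also $d(\xi_s(\zeta),\xi_s(z))\le C$ for $s\le t$, by (2.2). Since γ is bad,
$$R\le j+(T-i)+C=2j+(T-L)+C.\tag{6.1}$$

**The cocompact case.** If $i\le t$, then $d(\xi_t(z),\gamma x_n)\le C$ for some integer $0\le n\le2T$. By (2.6), there are $O(T)$ such γ.

If $i>t$, put $l=T-i$. Then $j\le l$, and (6.1) gives $l\ge R/2-C$. Moreover $d(\xi_t(z),\gamma x_j)\le T-t-l+C$. Rounding $j$ and $l$ to integers and using (2.6), we obtain
$$N_{\rm bad}\ll T+\sum_{l\ge R/2-C}(l+1)e^{\delta(T-t-l)}\ll T+e^{\delta(T-t)-cR}.$$
This gives the bound in B(1).

**The non-cocompact case.** Now $S=T-2t$ and $e^{\delta T/2}=e^{\delta(T-t)-\delta S/2}$. Put $n=\lfloor L\rfloor$. We divide the bad elements into three classes.

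*(i) $j\ge L/2$.* Then $d(o,\gamma x_{n/2})\le n/2+C$. Apply (2.6) using the thickness of $o$, and sum over $n\le T$. This class has $O(e^{\delta T/2})$ elements.

*(ii) $i>L/2$ and $L\le T-R/4$.* With $t'=\min(t,n/2)$ we have $d(\xi_{t'}(z),\gamma o')\le n-t'+C$. Apply (2.6) using the thickness of $o'$, and sum over $n$. This class has $O(e^{\delta T/2}+e^{\delta(T-t-R/4)})$ elements.

*(iii) $i>L/2$ and $L>T-R/4$.* Put $J=R/4$. By (6.1), $j\ge J$. Also $L-J\ge2t$ and $i\ge t$. Let $\zeta'$ be the endpoint of the ray from $o$ through $\gamma o'$. Every $\omega\in B(\zeta',2t)$ satisfies
$$d(\xi_t(\omega),\xi_t(z))\le C,\qquad d(\xi_{2t}(\omega),\gamma o')\le S+C,\qquad d(\xi_{2t}(\omega),\gamma x_J)\le S-J+C.\tag{6.2}$$

The set Σ of points ω satisfying the first inequality is covered by $O(1)$ boxes of level $t$. Indeed, write $z=kP$. For $\omega\in\Sigma$ we have $(ka_t)^{-1}B(\omega,t)=b\Omega_1$ with $b$ bounded, and this set contains a ball of fixed radius about $(ka_t)^{-1}\omega$.

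For fixed ω, the number of γ satisfying the second inequality is $O(e^{\delta S})$. If $\xi_{2t}(\omega)$ is $\varepsilon$-thick, the number satisfying the third is $O(\varepsilon^{-\dim G}e^{\delta(S-J)})$. Integrate over $\omega\in\Sigma$ and apply Proposition 4. The size of class (iii) is
$$\ll\frac{m_t}{m_{2t}}\,e^{\delta S}\big(\varepsilon^\kappa+\varepsilon^{-\dim G}e^{-\delta J}\big).$$
With $\varepsilon=e^{-\delta J/(2\dim G)}$, this is $O(e^{\delta(T-t)-cR})$.

Altogether $N_{\rm bad}\ll e^{\delta(T-t)-cS}$, which gives the bound in B(2). Since $m_t\asymp e^{-\delta t}$ and $|\Gamma_T|\asymp e^{\delta T}$, the two bounds prove the sufficiency of the conditions in B(1) and B(2).

### 6.2. Necessity in rank one

Suppose that $y$ is fixed by $n_T$ elements of $\Gamma_T$, and let $t>0$. Choose $z$ so that $y$ lies on the boundary of the open box $B(z,t)$. For every $t'<t$, the box $B(z,t')$ contains both $B(z,t)$ and $y$. Letting $t'\uparrow t$ gives
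$$2\Delta(T,t)\ge\frac{n_T}{m_t|\Gamma_T|}.$$

If Γ is cocompact, take a fixed point of a hyperbolic element. Its powers give $n_T\gg T$.

Otherwise take a cusp. Its stabiliser contains a cocompact lattice in a conjugate of $N$ [GR]. Since $|a_sna_{-s}|\le2s+|n|$, the set $\{n\in N:|n|<T-C\}$ has Haar measure $\gg e^{\delta T/2}$. Hence $n_T\gg e^{\delta T/2}\asymp|\Gamma_T|^{1/2}$.

This completes B(1) and B(2).

### 6.3. Cocompact lattices in any rank

Let $t\le\theta T$ with $\theta<1/(1+\lambda)$. Then $R=\eta(T-t)\gg T$.

Let $\mathbf e$ be a unit vector in $\bigwedge^{\dim N}\mathfrak n$, and work in the representation spanned by $G\mathbf e$. It has highest weight $2\rho$, so $\|k_1e^Hk_2\|=e^{2\rho(H)}$. Define
$$\Psi(g)=\tfrac12\log\big(\|g\|\,\|g\mathbf e\|\big).$$
Harish-Chandra's estimate [Kna, Proposition 7.15] states that
$$\int_K\|gk\mathbf e\|^{-1/2}dk\ll(1+|g|)^C\|g\|^{-1/2}.$$
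Integration in Cartan coordinates gives $\int_{|g|<3T}e^{-\Psi(g)}dg\ll T^C$.

The function Ψ changes by $O(1)$ under bounded left multiplication. Since Γ is cocompact, all elements of $G$ are uniformly thick. Lemma 1(a) therefore gives, for every $k\in K$ and $L\in\mathbb R$,
$$\#\{\gamma\in\Gamma_T:\Psi((ka_t)^{-1}\gamma h)\le L\}\ll T^Ce^L.\tag{6.3}$$

Let $z=kP$, and let γ be counted by $N_{\rm bad}$. Write $\gamma h=k'p$ with $k'\in K$ and $p\in AN$, and put $x=po$. Then
$$d(o,x)<T,\qquad d(x,a_To)\ge R.$$
By (2.2), $\Psi((ka_t)^{-1}\gamma h)=\Psi(a_{-t}p)+O(1)$. We bound this using Busemann functions.

Represent the Weyl group in $K$, and put $\mathbf e_w=w\mathbf e$. If $k_1\in K\cap NwP$, then $\langle\mathbf e_w,k_1\mathbf e\rangle\ne0$. By the Bruhat decomposition and compactness, $\max_w|\langle\mathbf e_w,k_1\mathbf e\rangle|\gg1$ on $K$. Writing $g=k_1e^Hk_2$, we deduce that
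$$\|g\|\ll\max_w\|g^*\mathbf e_w\|.$$

The function $\beta_w(go)=\delta^{-1}\log\|g^*\mathbf e_w\|$ is invariant under $w\bar Nw^{-1}$ and equals $\langle wv,H\rangle$ at $e^Ho$. It is therefore the Busemann function of the ray $\exp(-s\,wv)o$. For $p\in AN$ we have $\log\|p\mathbf e\|=-\delta\beta_{w_0}(po)$. Since $\lambda_w^2=(1+\langle v,wv\rangle)/2$, it follows that
$$\Psi(a_{-t}p)\le C+\delta\max_w\Big(\tfrac12(\beta_w-\beta_{w_0})(x)-\lambda_w^2t\Big).\tag{6.4}$$

*The terms with $w\ne e$.* The rays defining $\beta_w$ and $\beta_{w_0}$ lie in one flat, with directions $-wv$ and $v$. The angle subtended by their endpoints at any point of $X$ is at most their angle in this flat [BH, II.9]. Thus $\|\nabla\beta_w-\nabla\beta_{w_0}\|\le2\lambda_w$ everywhere. Both functions vanish at $o$, so the term indexed by $w$ is at most
$$\lambda_wT-\lambda_w^2t=(T-t)-(1-\lambda_w)\big(T-(1+\lambda_w)t\big)\le T-t-cT.$$

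*The term with $w=e$.* Let $x'$ be the midpoint of $x$ and $a_To$. The CAT(0) inequality gives $d(o,x')^2\le T^2-R^2/4$. Convexity of $\beta_{w_0}$ gives
$$\tfrac12\big(T-\beta_{w_0}(x)\big)\le-\beta_{w_0}(x')\le d(o,x')\le T-\frac{R^2}{8T}.$$
Since $\beta_e(x)\le T$, this term is at most $T-t-R^2/(8T)\le T-t-cT$.

Now (6.3) and (6.4) yield $N_{\rm bad}\ll T^Ce^{\delta(T-t)-cT}$. This proves the first assertion of B(3).

### 6.4. Optimality for products

Let $\Gamma=\Gamma_1\times\dots\times\Gamma_r$, with each $\Gamma_j$ cocompact in a rank one group $G_j$. Order the factors so that $v_r$ is a shortest component of $v$. The Weyl group changes the signs of the components, so $\lambda^2=1-\|v_r\|^2$.

Put $G'=G_1\times\dots\times G_{r-1}$, with Furstenberg boundary $\mathcal F'$. Its volume growth exponent is $\lambda\delta$, so $|\Gamma_T\cap G'|\gg e^{\lambda\delta T}$. These elements send $y$ into the fibre $\mathcal F'\times\{y_r\}$.

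A box of level $t$ centred on this fibre meets it in a box for $G'$ of level $\lambda t$. That box has measure $\asymp e^{-\lambda^2\delta t}$ in $\mathcal F'$. Averaging over such centres, we find $z$ with
$$D_T(y,z,t)\gg T^{-C}e^{\delta(\lambda T-\lambda^2t)-\delta(T-t)}=T^{-C}e^{\delta(1-\lambda)((1+\lambda)t-T)}.$$
This tends to infinity if $t=\theta T$ with $\theta>1/(1+\lambda)$. ∎

## 7. Discarding elements is necessary for $\mathrm{SL}_3(\mathbb Z)$

Take $\Gamma=\mathrm{SL}_3(\mathbb Z)$, $o'=o$ and $y=eP$, with $P$ upper triangular. Consider the matrices
$$\gamma=\begin{pmatrix}g&u\\0&1\end{pmatrix},\qquad g\in\mathrm{SL}_2(\mathbb Z),\quad u\in\mathbb Z^2,\quad \|g\|,\ \|u\|,\ \|g^{-1}u\|\le L.$$
There are $\gg L^2$ choices of $g$. For each, $u$ ranges over a symmetric convex set of area at least $\pi L$. By van der Corput's form of Minkowski's theorem, this set contains $\gg L$ integer points.

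All these matrices satisfy $\|\gamma^{\pm1}\|<3L$. They therefore lie in $\Gamma_T$, where $T$ is defined by $a_T=\operatorname{diag}(3L,1,(3L)^{-1})$.

The points $\gamma y$ lie on the circle $\mathrm{SO}(2)y$, which is covered by $O(L^\theta)$ boxes of level $\theta T$. One of these boxes receives $\gg L^{3-\theta}$ points, counted with multiplicity, while its expected share is $L^{4-4\theta+o(1)}$. Hence $\Delta(T,\theta T)\to\infty$ for every $\theta>1/3$, although Theorem A(1) holds for all $\theta<1/2$.
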